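\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\def\bbE{\mathbb E}
\def\bbF{\mathbb F}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cX{\mathcal X}

\begin{document}

\title[Commutators of bounded rank]{Commutators of bounded rank and reducibility of matrix groups}
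\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a group of matrices in which $AB-BA$ always has rank at most $r$. When $r=2$ and $\cG$ is unitary, $\cG$ is known to be abelian off a reducing subspace of dimension at most three. We treat every $r$ and every field. A non-abelian irreducible $\cG$ acts in dimension at most $2r-1$. A completely reducible $\cG$ is contained in $\cG_1\oplus\cG_2$, where $\cG_2$ is abelian and $\cG_1$ acts in dimension at most $\frac83r-cr^{1/3}$, with $c>0$ absolute. For unitary groups, and in every characteristic other than two, the first bound is attained whenever $r\ge2$ is a power of two, and the second is optimal for all $r$ up to the value of $c$. We deduce reducibility theorems for groups and semigroups of operators.
\end{abstract}

\maketitle

\section{Introduction}

Averaging gives a quick lower bound for the ranks of commutators in a unitary group. If $\cG$ is an irreducible compact group of $n\times n$ unitaries, then, by Schur's orthogonality relations, the mean value of $\tr(ABA^{-1}B^{-1})$ is $1/n$. The real part of this trace is at least $n-2\rk(AB-BA)$. Hence the mean of $\rk(AB-BA)$ is at least $\frac12(n-\frac1n)$, which is at least $\frac38n$ for $n\ge2$. So if all these ranks are at most $r$ in a group of unitary matrices, the dimensions of its non-abelian irreducible summands add up to at most $\frac83r$. This argument does not say how good the bound is, and it depends on the inner product.

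The case $r=1$ is well understood, even for semigroups. Following work of Radjavi and Rosenthal \cite{RR97}, Drnov\v sek proved the following.

\begin{theorem}[\cite{Drn09}]
A non-commutative semigroup of operators on a Banach space is reducible if $\rk(AB-BA)\le1$ for all of its members $A$ and $B$.
\end{theorem}

The case $r=2$ was taken up by Jafarian, Popov, Radjabalipour and Radjavi, whose main theorem is our starting point.

\begin{theorem}[{\cite[Theorem 2.7]{JPRR}}]\label{t.JPRR}
If $\rk(AB-BA)\le2$ throughout a group $\cG$ of unitary matrices, then $\cG\subseteq\cG_1\oplus\cG_2$, where $\cG_1$ acts on a space of dimension at most $3$ and $\cG_2$ is abelian.
\end{theorem}

For general $r$, the rank condition has been studied for linear spaces of matrices \cite{ORS,Zhang}, but we know of no earlier extension of Theorem~\ref{t.JPRR}. A related theorem of Guralnick and Malle \cite{GM}, which builds on \cite{GMar} and on the classification of finite simple groups, provides every non-trivial irreducible subgroup of $\GL_n$ with an element whose fixed space has dimension at most $n/3$. That element need not be a commutator.

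If unitarity is dropped, some assumption is still needed to obtain a direct sum.

\begin{example}
The invertible complex $n\times n$ matrices ($n\ge 2$) that agree with $I$ outside the first row form a non-abelian group in which $\rk(AB-BA)\le1$. Every non-zero invariant subspace contains the first basis vector, so this group does not decompose.
\end{example}

We show that complete reducibility suffices, for every $r$ and over every field (Theorem~\ref{t.main}). Each non-abelian irreducible summand has dimension at most $2r-1$, and together these summands have dimension at most $\frac83r-\frac1{120}r^{1/3}$, and at most $3$ if $r=2$. The proof does not use the classification. In the last section we construct, for every $r$, a finite unitary group for which the total dimension is at least $\frac83r-220r^{1/3}$. Thus the best possible bound in the rank-$r$ version of Theorem~\ref{t.JPRR} is
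$$
\tfrac83\,r-\Theta(r^{1/3}).
$$
We do not determine the constant in the second term, and we make no claim of sharpness in characteristic two.

Throughout, $r$ is a positive integer and $[A,B]=ABA^{-1}B^{-1}$, so that $\rk(AB-BA)=\rk([A,B]-I)$. For a group $\cG\subseteq\GL_n(\bbF)$, we denote by $\nu(\cG)$ the sum of the dimensions of those composition factors of $\bbF^n$, counted with multiplicity, on which $\cG$ is non-abelian. If $\cG\subseteq\cG_1\oplus\cG_2$ with $\cG_2$ abelian, then $\cG_1$ acts in dimension at least $\nu(\cG)$. For completely reducible groups, such as unitary ones, equality can be achieved. The symbol $\bbE$ denotes the average over a finite set. Banach spaces are complex, operators on them are bounded, and a set of operators is \emph{reducible} if it has a closed invariant subspace other than zero and the whole space.

\section{Reducibility of groups and semigroups}

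We begin with a family of $2$-groups which governs the extremal behaviour.

\begin{definition}\label{d.GC}
Let $Y$ be a finite vector space over $\bbF_2$, and let $\cC$ be a finite list of pairs $(u,v)$ of linear functionals on $Y$. Over a field of characteristic other than two, $\cG(\cC)$ is the group generated by the matrices
$$
M_x=\bigoplus_{(u,v)\in\cC}
\begin{bmatrix}0&1\\1&0\end{bmatrix}^{u(x)}
\begin{bmatrix}1&0\\0&-1\end{bmatrix}^{v(x)},\qquad x\in Y.
$$
For $x,y\in Y$ we put
$$
R(x,y)=\sum_{(u,v)\in\cC}\big(1-(-1)^{u(x)v(y)+u(y)v(x)}\big),\qquad
\widehat\cC(x,y)=\sum_{(u,v)\in\cC}(-1)^{u(x)+v(y)}.
$$
\end{definition}

Every member of $\cG(\cC)$ agrees with some $M_x$ up to the signs of its blocks, so the ranks of commutators are the numbers $R(x,y)$. A block is irreducible if $u,v$ are linearly independent, and abelian otherwise. Thus $\nu(\cG(\cC))$ is twice the number of independent pairs in $\cC$.

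For $s,t\in\bbF_2$ we have $2(-1)^{st}=\sum_{a,d\in\bbF_2}(-1)^{ad+as+dt}$. Applying this twice gives
$$
4\big(|\cC|-R(x,y)\big)=\sum_{a,b,c,d\in\bbF_2}(-1)^{ad+bc}\,\widehat\cC(ax+cy,bx+dy).
$$
Sorting the terms by the rank of $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$, we obtain
\begin{equation}\label{e.fourier}
4R(x,y)=3|\cC|-D(x)-D(y)-D(x+y)+P(x,y),
\end{equation}
where
$$
D(z)=\widehat\cC(z,0)+\widehat\cC(0,z)+\widehat\cC(z,z),\qquad
P(x,y)=\sum_{ad+bc=1}\widehat\cC(ax+cy,bx+dy).
$$

The next proposition is the source of the exponent $1/3$. Its third-moment argument is modelled on lower bounds for the second eigenvalue of a regular graph, where the same exponent occurs; see \cite{BRST,RST}.

\begin{proposition}\label{p.cubic}
Suppose that $\cC$ consists of $m$ linearly independent pairs and that $R(x,y)\le r$ for all $x,y$. Then $\Delta=4r-3m$ is a positive integer, and $6m\le\Delta^2+6\Delta^3$.
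\end{proposition}

\begin{proof}
We may assume that $m\ge1$. Each pair spans a plane in $Y^*$. Let $d(w)$ be the number of these planes that contain $w\ne0$, let $d(0)=0$, and let $\alpha(u,v)$ be the number of planes for which $(u,v)$ is a basis. Then
$$
D(x)=\sum_wd(w)(-1)^{w(x)},\qquad P(x,y)=\sum_{u,v}\alpha(u,v)(-1)^{u(x)+v(y)},
$$
and $\sum_wd(w)=3m$, $\sum_u\alpha(u,v)=2d(v)$. Put $S=\bbE P^2=\sum\alpha(u,v)^2$, so that $S\ge6m$. By \eqref{e.fourier},
$$
\Phi:=4(r-R)=\Delta+D(x)+D(y)+D(x+y)-P(x,y)\ge0.
$$
The five terms on the right involve disjoint sets of characters of $Y\times Y$. Hence $\bbE\Phi=\Delta$, which is positive because $\Phi(0,0)>0$. Also $\bbE(\Phi P)=-S$, and $d(w)=\bbE\big(\Phi\cdot(-1)^{w(x)}\big)\le\Delta$ for $w\neq0$. Therefore
$$
\bbE\big(D(x)P^2\big)=\sum_{u,u',v}d(u+u')\alpha(u,v)\alpha(u',v)
\le4\Delta\sum_vd(v)^2\le12m\Delta^2\le2S\Delta^2.
$$
Since $P$ is invariant under the action of $\GL_2(\bbF_2)$ on $(x,y)$, the same bound holds with $D(y)$ or $D(x+y)$ in place of $D(x)$. Moreover $\bbE P^3\ge0$, because $\alpha\ge0$. Thus $\bbE(\Phi P^2)\le\Delta S+6\Delta^2S$, and the Cauchy--Schwarz inequality gives
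$$
S^2=\big(\bbE(\Phi P)\big)^2\le\bbE\Phi\cdot\bbE(\Phi P^2)\le(\Delta^2+6\Delta^3)S.\qedhere
$$
\end{proof}

To work without an inner product, we use a known supermodularity argument. For irreducible actions the following lemma is \cite[Lemma 3.6]{VZ}, and the proof is the same. See \cite[Lemma 6.1.1]{ABRS} for the underlying principle and \cite{JS} for compact groups.

\begin{lemma}\label{l.sep}
Let a finite group $\cG$ act linearly on a finite-dimensional space $\cV$, let $\cU$ be a subspace, and let $c$ be real. If $\dim(\cU\cap\cN)\le c\dim\cN$ for every invariant subspace $\cN$, including $\cV$, then $\bbE_{X\in\cG}\dim(X\cU\cap\cN)\le c\dim\cN$ for every subspace $\cN$.
\end{lemma}

\begin{proof}
The function $f(\cN)=\bbE\dim(X\cU\cap\cN)-c\dim\cN$ is $\cG$-invariant, takes finitely many values, and satisfies
\begin{equation}\label{e.super}
f(\cN+\cN')+f(\cN\cap\cN')\ge f(\cN)+f(\cN').
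\end{equation}
So the sum of two maximizers is a maximizer. The largest maximizer is therefore invariant, and $f\le0$ there by hypothesis.
\end{proof}

We also need Marsaglia's inequality for operators $K,L$ of finite ranks $k,l$:
\begin{equation}\label{e.rank}
\rk(K+L)\ge k+l-\dim(\ran K\cap\ran L)-\dim(\ran K^*\cap\ran L^*),
\end{equation}
where $*$ denotes the transpose acting on the dual space. To see it, factor $K=K_1K_2$ and $L=L_1L_2$ through spaces of dimensions $k$ and $l$, and apply Sylvester's rank inequality to $K+L=[K_1\ L_1]\left[\begin{smallmatrix}K_2\\L_2\end{smallmatrix}\right]$.

\begin{definition}
For $A\in\GL_n(\bbF)$, put
$$
\varphi(A)=1-\tfrac2n\rk(A-I),\qquad
\tau(A)=\max\big\{0,\ \max_{\lambda\ne0}\varphi(\lambda A)\big\}.
$$
If $\tau(A)>0$, then $A$ has exactly one eigenspace of dimension greater than $n/2$, and $A^\circ$ denotes the unique multiple of $A$ with $\varphi(A^\circ)=\tau(A)$. Otherwise $A^\circ=A$.
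\end{definition}

The function $\varphi$ will replace the normalized trace. It is invariant under conjugation and inversion, and $\varphi(AB)\ge\varphi(A)+\varphi(B)-1$.

In the next three statements, $\bbF$ is algebraically closed, $n\ge2$, and $\cG$ is a finite irreducible subgroup of $\GL_n(\bbF)$.

\begin{lemma}\label{l.mult}
For all $A,B\in\GL_n(\bbF)$,
\begin{enumerate}
\item $\bbE_{X\in\cG}\,\varphi(XAX^{-1}B)\le\varphi(A)\varphi(B)$;
\item $\bbE_{X\in\cG}\,\varphi([X,A])\le\tau(A)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K=A-I$ and $L=I-B^{-1}$ have ranks $k$ and $l$. Then $XAX^{-1}B-I$ has the same rank as $XKX^{-1}+L$. Apply Lemma~\ref{l.sep}, with $c=k/n$, to $\ran K$ in $\bbF^n$ and to $\ran K^*$ in the dual space. By \eqref{e.rank}, the mean of this rank is at least $k+l-2kl/n$, which is the assertion.

(ii) If $\tau(A)>0$, apply (i) to $A^\circ$ and its inverse. If $\tau(A)=0$, let $\cG$ act diagonally on $\bbF^n\oplus\bbF^n$ and let $\cU$ be the graph of $A$. By Schur's lemma, the non-trivial invariant subspaces are $0\oplus\bbF^n$ and the graphs of scalars. Each meets $\cU$ in dimension at most $n/2$, so Lemma~\ref{l.sep} applies with $c=\frac12$. It gives
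$$
\bbE\dim\ker(XAX^{-1}-A)=\bbE\dim(X\cU\cap\cU)\le n/2,
$$
that is, $\bbE\,\varphi([X,A])\le0$.
\end{proof}

\begin{proposition}\label{p.half}
There are $A,B\in\cG$ with $\rk(AB-BA)>n/2$.
\end{proposition}

\begin{proof}
Let $C$ minimize $\varphi$ among the commutators $[A,B]$ of $\cG$. Since $\cG$ is not abelian, $\varphi(C)<1$. Each $\varphi([X,C])$ is at least $\varphi(C)$, and the value at $X=I$ is $1$. Hence $\varphi(C)<\bbE\,\varphi([X,C])\le\varphi(C)^2$ by Lemma~\ref{l.mult}(i). This forces $\varphi(C)<0$.
\end{proof}

Call $\cG$ \emph{exceptional} if $n=2$ and its subgroup of scalars has index $4$. In this case the quotient is $\bbF_2^2$, and commutators are scalars of determinant one, not all equal to $I$. So the characteristic is not two, and the coordinates $u,v\colon\cG\to\bbF_2$ of the quotient satisfy
\begin{equation}\label{e.exc}
[A,B]=(-1)^{u(A)v(B)+u(B)v(A)}I.
\end{equation}
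The mean of $\rk(AB-BA)$ is then $\frac38n$. All other groups have a uniformly larger mean.

\begin{lemma}\label{l.gap}
If $\cG$ is not exceptional, then $\bbE_{A,B\in\cG}\rk(AB-BA)\ge\frac{19}{50}n$.
\end{lemma}

\begin{proof}
Put $\sigma=\bbE_{A\in\cG}\,\tau(A)^2$. By Lemma~\ref{l.mult}(ii), the mean rank is at least $\frac n2(1-\sigma)$, so it suffices to prove $\sigma\le\frac6{25}$. Let $z$ be the proportion of scalars in $\cG$; Burnside's theorem gives $z\le1/n^2$. Let $\theta=\tau(C)$ be the largest value of $\tau$ on the non-scalar members of $\cG$. Then $\theta\le1-\frac2n$ and $\sigma\le z+(1-z)\theta^2$. This yields $\sigma\le\frac15$ if $n=2$, $\sigma\le\frac{17}{81}$ if $n=3$, and $\sigma\le\frac{17}{80}$ if $n\ge4$ and $\theta\le\frac25$. So assume that $n\ge4$ and $\theta>\frac25$, and put $\eta=1-\theta>0$.

Choose $A,X\in\cG$ uniformly and independently, and let $B=XCX^{-1}A$. Then $B$, too, is uniform and independent of $X$. Put $K=XC^\circ X^{-1}$ and
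$$
a=\tau(A),\quad b=\tau(B),\quad a'=\varphi(KA^\circ),\quad b'=\varphi(K^{-1}B^\circ).
$$
By Lemma~\ref{l.mult}(i),
\begin{equation}\label{e.two}
\bbE(aa'+bb')\le2\theta\sigma.
\end{equation}
Also, $a'\ge a-\eta$ if $a>0$, and $b'\ge b-\eta$ if $b>0$. Say that $A$ and $B$ are \emph{linked} if $a,b>0$ and $KA^\circ=B^\circ$. Put $\gamma=|a-b|$ in this case, and $\gamma=a+b$ otherwise. We claim that
\begin{equation}\label{e.gamma}
\gamma\le\eta\qquad\text{and}\qquad aa'+bb'\ge a^2+b^2-\eta\gamma.
\end{equation}
In the linked case $a'=b$ and $b'=a$, so $\gamma\le\eta$ and $aa'+bb'=a^2+b^2-\gamma^2$. In the other case the second inequality follows from the lower bounds for $a'$ and $b'$. For the first, we may assume by symmetry that $a>0$. Note that $KA^\circ$ is a multiple of $B$. If $b=0$, then $a'\le0$. If $b>0$, then $KA^\circ$ and $B^\circ$ are distinct multiples of $B$, so their fixed spaces intersect trivially. Either way $a'+b\le0$, whence $a+b\le\eta$. This proves \eqref{e.gamma}.

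Combining \eqref{e.two} and \eqref{e.gamma}, we get $2\sigma\le\bbE\gamma\le\eta$. This finishes the proof if $\theta\ge\frac{13}{25}$.

Finally, let $\frac25<\theta<\frac{13}{25}$. We use $4\sigma\le\bbE(a^2+b^2+\gamma)$. If neither $A$ nor $B$ is scalar, then $a,b\le\theta$. So $a^2+b^2+\gamma$ is at most $\theta^2+\theta$ in the linked case, and at most $(\theta+1)\gamma\le1-\theta^2$ otherwise. Both bounds are less than $\frac{21}{25}$. With probability at most $2z\le\frac18$, one of $A,B$ is scalar. Then $\{a,b\}=\{1,\theta\}$ and $a^2+b^2+\gamma\le2-\theta\eta\le\frac{44}{25}$. Hence
$$
4\sigma\le\tfrac78\cdot\tfrac{21}{25}+\tfrac18\cdot\tfrac{44}{25}=\tfrac{191}{200}<\tfrac{24}{25}.\qedhere
$$
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t.main}
Let $\bbF$ be any field, and let $\cG\subseteq\GL_n(\bbF)$ be a group with $\rk(AB-BA)\le r$ for all $A,B\in\cG$. Then:
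\begin{enumerate}
\item every composition factor of $\bbF^n$ on which $\cG$ is non-abelian has dimension at most $2r-1$;
\item $\nu(\cG)\le\frac83r-\frac1{120}r^{1/3}$;
\item $\nu(\cG)\le3$ if $r=2$.
\end{enumerate}
In particular, if $\cG$ is completely reducible, then $\cG\subseteq\cG_1\oplus\cG_2$, where $\cG_2$ is abelian and $\cG_1$ acts on a space whose dimension obeys the bounds in {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
We first pass to the algebraic closure $\overline\bbF$. Let $\cV$ be a non-abelian composition factor. The algebra $\cA$ generated by $\cG$ on $\cV$ is simple, and its centre is a finite extension $\mathbb K\subseteq\overline\bbF$ of $\bbF$. We have $\cA\otimes_{\mathbb K}\overline\bbF\cong M_d(\overline\bbF)$ with $d\ge2$, and $\cV\otimes_{\mathbb K}\overline\bbF$ is a sum of copies of the corresponding irreducible representation $\rho$. So there is a positive integer $e$ with $\dim_\bbF\cV=ed$ and $\rk_\bbF T=e\rk\rho(T)$ for all $T\in\cA$. Replace $\cV$ by $e$ copies of $\rho$, and do this for every such factor. We obtain irreducible representations $\rho_1,\dots,\rho_k$ of degrees $n_i\ge2$ with $\sum n_i=\nu(\cG)$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, so
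\begin{equation}\label{e.sum}
\sum_{i=1}^k\rk\big(\rho_i(A)\rho_i(B)-\rho_i(B)\rho_i(A)\big)\le r\qquad(A,B\in\cG).
\end{equation}

Next we make the group finite. By Burnside's theorem, for each $i$ there are $n_i^2$ members of $\cG$ whose images form a basis of $M_{n_i}(\overline\bbF)$. Let $\cG_0$ be generated by all these members. Consider the ring generated by the entries of the matrices in the groups $\rho_i(\cG_0)$ and by the inverses of the $n_i^2\times n_i^2$ determinants of these bases. It is finitely generated, so its quotient by a maximal ideal is a finite field. After reduction, each $\rho_i(\cG_0)$ still spans the full matrix algebra, and ranks do not increase. We may therefore assume that the $\rho_i$ are irreducible representations of a finite group $\cG$ over an algebraically closed field, that they satisfy \eqref{e.sum}, and that their degrees add up to $\nu$, the number to be estimated.

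(i) If $\rho$ has degree $d$ and occurs $e$ times, then Proposition~\ref{p.half} and \eqref{e.sum} give $e(d+1)/2\le r$. Hence $ed\le2r-1$.

(ii) Let $m$ of the groups $\rho_i(\cG)$ be exceptional, and write $\nu=2m+\nu'$ and $\delta=r-\frac38\nu$. Averaging \eqref{e.sum} and using Lemma~\ref{l.gap}, we get
$$
r\ge\tfrac38\cdot2m+\tfrac{19}{50}\nu'=\tfrac38\nu+\tfrac1{200}\nu'.
$$
Thus $\nu'\le200\delta$, and $\Delta=4r-3m=4\delta+\frac32\nu'\le304\delta$.

By \eqref{e.exc}, the exceptional representations give a list of $m$ independent pairs of functionals on the largest elementary abelian $2$-quotient $Y$ of $\cG$. Their contribution to \eqref{e.sum} is $R(x,y)$, where $x,y$ are the images of $A,B$. Proposition~\ref{p.cubic} gives $\Delta\ge1$ and $6m\le7\Delta^3$, so $r=\frac14(\Delta+3m)\le\frac98\Delta^3$. Consequently,
$$
\tfrac83r-\nu=\tfrac83\delta\ge\tfrac1{114}\Delta\ge\tfrac1{114}\big(\tfrac89r\big)^{1/3}\ge\tfrac1{120}r^{1/3}.
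$$

(iii) Suppose that $k\ge2$. A group is not the union of two proper subgroups, so some $A\in\cG$ is non-scalar in both $\rho_1$ and $\rho_2$. For $i=1,2$ we have $\tau(\rho_i(A))\le1-2/n_i$. By Lemma~\ref{l.mult}(ii), the $i$-th term of \eqref{e.sum} has mean at least $2-2/n_i\ge1$ as $B$ varies. The sum vanishes at $B=I$, so it exceeds $2$ for some $B$. Hence $r=2$ implies $k\le1$, and (i) applies.
\end{proof}

To pass to infinite dimensions we use a linear counterpart of P.~M.~Neumann's separation lemma for permutation groups \cite{Neu}. It may well be known, but we include a proof.

\begin{lemma}\label{l.inf}
Let a group $\cG$ act linearly on a space that has no non-zero finite-dimensional invariant subspace. For each finite-dimensional subspace $\cU$ there is $X\in\cG$ with $X\cU\cap\cU=0$.
\end{lemma}

\begin{proof}
Let $s=\dim\cU\ge1$. For a state $\mu$ on $\ell^\infty(\cG)$ and a finite-dimensional subspace $\cN$, put
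$$
f_\mu(\cN)=\mu\big(X\mapsto\dim(X\cU\cap\cN)\big)-\frac{\dim\cN}{2s},\qquad g(\mu)=\sup_\cN f_\mu(\cN).
$$
The function $f_\mu$ satisfies \eqref{e.super} and tends to $-\infty$ with $\dim\cN$. Let $k$ be the largest dimension in which the supremum of $f_\mu$ equals $g(\mu)$. Choose $\varepsilon>0$ so that $f_\mu<g(\mu)-2\varepsilon$ in all larger dimensions. By \eqref{e.super}, two subspaces on which $f_\mu>g(\mu)-\varepsilon$ span a space of dimension at most $k$. So exactly one of them, $\cN_\mu$, has dimension $k$. It maximizes $f_\mu$ and contains every maximizer.

The function $g$ is weak$^*$ lower semicontinuous, so it attains its minimum. Among the minimizers choose $\mu$ with $\dim\cN_\mu$ least. Let $\mu'$ be the left translate of $\mu$ by $T\in\cG$, so that $f_{\mu'}(\cN)=f_\mu(T^{-1}\cN)$, and let $\mu''=\frac12(\mu+\mu')$. Then $\mu''$ also minimizes $g$, and $\cN_{\mu''}$ maximizes both $f_\mu$ and $f_{\mu'}$. Hence $\cN_{\mu''}\subseteq\cN_\mu\cap T\cN_\mu$, and the choice of $\mu$ forces $T\cN_\mu=\cN_\mu$. As $T$ is arbitrary, $\cN_\mu=0$. Therefore $f_\mu(\cU)\le0$, so $\dim(X\cU\cap\cU)<1$ for some $X$.
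\end{proof}

\begin{corollary}\label{c.groups}
Let $\cG$ be a group of invertible operators on a Banach space $\cX$ with $\rk(AB-BA)\le r$ for all $A,B\in\cG$.
\begin{enumerate}
\item If $\cG$ is non-abelian and $\dim\cX\ge2r$, then $\cG$ is reducible.
\item If $\cX$ is a Hilbert space and $\cG$ is unitary, then $\cG$ is abelian on the orthogonal complement of a reducing subspace $\cM$ with $\dim\cM\le\frac83r-\frac1{120}r^{1/3}$, and $\dim\cM\le3$ if $r=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We claim that a non-abelian $\cG$ has a non-zero finite-dimensional invariant subspace in $\cX$ or in $\cX^*$. If not, then Lemma~\ref{l.inf} applies to the action $X\oplus(X^*)^{-1}$ on $\cX\oplus\cX^*$. Choose a commutator $C$ for which $s=\rk(C-I)$ is largest, and take $\cU=\ran(C-I)\oplus\ran(C^*-I)$. If $X\cU\cap\cU=0$, then \eqref{e.rank} gives $\rk(XCX^{-1}-C)=2s>s$, a contradiction.

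For infinite-dimensional $\cX$ the claim proves (i), by passing to the annihilator if necessary. For finite-dimensional $\cX$ use Theorem~\ref{t.main}(i).

For (ii), take a maximal orthogonal family of finite-dimensional irreducible invariant subspaces. By the claim, $\cG$ is abelian on the orthogonal complement of their span. Let $\cM$ be the span of those of dimension at least two, and apply Theorem~\ref{t.main} to the finite partial sums.
\end{proof}

\begin{corollary}\label{c.semi}
Let $\cS$ be a semigroup of operators on a Banach space with $\rk(AB-BA)\le r$ for all $A,B\in\cS$. If the least rank of a non-zero member of $\cS$ is finite and at least $2r$, then $\cS$ is reducible.
\end{corollary}

\begin{proof}
Suppose that $\cS$ is irreducible. Let $E\in\cS$ have the least non-zero rank, and let $\cN=\ran E$. The operators $ES|_\cN$ with $S\in\cS$ form a semigroup. Each is zero or invertible, since $ESE\in\cS$. Let $\cT$ be the semigroup of the invertible ones. For $0\ne x\in\cN$, the span of $\cS x$ is dense, so $\cT x$ spans $\cN$. Thus $\cT$ is irreducible. Its Zariski closure in $\GL(\cN)$ is a group, as is every closed subsemigroup of an algebraic group, and it inherits the rank condition. It is non-abelian because $\dim\cN\ge2$. Theorem~\ref{t.main}(i) gives $\dim\cN\le2r-1$, a contradiction.
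\end{proof}

This contains \cite[Corollary 2.8]{JPRR}, where $r=2$ and $\cS=\overline{\mathbb R^+\cS}$ is assumed to contain a non-zero compact operator. Indeed, as noted there, such a semigroup contains a non-zero operator of finite rank if it is irreducible. The word ``finite'' cannot be deleted from Corollary~\ref{c.semi}.

\begin{example}
On $\ell^2$, let $E_{ij}$ be the matrix units and let $P_k$ be the projection onto the coordinates numbered $k$ and higher. Let $\cS$ consist of all $P_k+E$, where $E=0$ or $E=E_{ij}$ with $i,j<k$. If $A=P_k+E$ and $B=P_l+E'$ with $k\le l$, then $AB=P_l+AE'$ and $BA=P_l+E'A$. Each of $AE'$ and $E'A$ is zero or a matrix unit with indices below $l$. So $\cS$ is a semigroup with $\rk(AB-BA)\le2$. It is irreducible, since its span contains every $E_{ij}$, and all its members have infinite rank.
\end{example}

The number $2r-1$ is sharp. For $r=2$ the group below is the one in \cite[Proposition 2.9]{JPRR}; in general its diagonal part is the binary simplex code.

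\begin{proposition}
Over any field of characteristic other than two, and for every power of two $r\ge2$, there is an irreducible group of signed permutation matrices of size $2r-1$ with $\rk(AB-BA)\le r$. For arbitrary $r$ there are such groups of size $(2-o(1))r$.
\end{proposition}

\begin{proof}
Let $q=2r$ be a power of two, and let $\tr\colon\bbF_q\to\bbF_2$ be the trace. Index a basis by $\bbF_q\setminus\{0\}$. Let $\cH_q$ be generated by the maps $D_ae_x=(-1)^{\tr(ax)}e_x$ for $a\in\bbF_q$ and $e_x\mapsto e_{bx}$ for $b\ne0$. The $D_a$ act on the basis vectors by distinct characters, and the basis is permuted transitively. Hence $\cH_q$ is absolutely irreducible. Every commutator is some $D_a$, and $\rk(D_a-I)=q/2$ for $a\ne0$.

Now fix a power of two $q_0\ge4$, and let $q\ge q_0$. The tensor product of $\cH_q$ with $j$ copies of $\cH_{q_0}$ is irreducible of size $n=(q_0-1)^j(q-1)$. Its commutators are diagonal sign matrices. The mean of the signs in such a matrix is a product of numbers from $\{1,-\frac1{q_0-1},-\frac1{q-1}\}$, so it is at least $-\frac1{q_0-1}$. Thus $\rk(AB-BA)\le\frac n2\cdot\frac{q_0}{q_0-1}$. Since $\log_2(q_0-1)$ is irrational, the ratio of consecutive sizes $n$ obtained in this way tends to $1$. Taking $q_0$ large completes the proof.
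\end{proof}

\section{On the extremal groups $\cG(\cC)$}

We now show that Theorem~\ref{t.main}(ii) is optimal up to the constant $\frac1{120}$. By \eqref{e.fourier}, we need a large set $\cC$ whose transform $\widehat\cC$ has no large positive value away from the origin, and no large negative value at the points $(z,0)$, $(0,z)$, $(z,z)$. The elliptic quadric, a classical source of two-weight codes \cite{CK}, has the first property. A suitable choice of coordinates will give it the second.

\begin{theorem}\label{t.ovoid}
For every power of two $q\ge4$ there is a group $\cG_q=\cG(\cC)$ such that
$$
\rk(AB-BA)\le r_q:=\tfrac34q^2(q-1)\qquad(A,B\in\cG_q)
$$
and $\nu(\cG_q)=2(q-1)(q^2-5)=\frac83r_q-10(q-1)$.
\end{theorem}

\begin{proof}
Let $\psi(t)=(-1)^{\tr t}$ for $t\in\bbF_q$, and let $N\colon\bbF_{q^2}\to\bbF_q$ be the norm. On $V=\bbF_q\times\bbF_{q^2}\times\bbF_q$ consider the quadratic form $Q(a,b,c)=ac+N(b)$. Its polar form $\langle\cdot,\cdot\rangle$ is non-degenerate. Let $\cC=\{e\in V:Q(e)=0\}$.

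The norm takes each non-zero value $q+1$ times, so $\sum_{e\in V}\psi(tQ(e))=-q^2$ for $t\ne0$. Also $tQ(e)+\langle e,w\rangle=tQ(e+w/t)+Q(w)/t$. Writing the indicator function of $\cC$ as $\frac1q\sum_t\psi(tQ(e))$, we find that
\begin{equation}\label{e.gauss}
\sum_{e\in\cC}\psi(\langle e,w\rangle)=
\begin{cases}
q^3-q^2+q,&w=0,\\
q-q^2,&w\ne0,\ Q(w)=0,\\
q,&Q(w)\ne0.
\end{cases}
\end{equation}

Next we find three pairwise complementary planes in $V$ on which $Q$ vanishes only at $0$. Fix $p\in\bbF_q\setminus\{0,1\}$. Two proper subgroups cannot cover $\bbF_q$, so there is $s$ with $\tr(s/p^2)=\tr(s/(p+1)^2)=1$. Then $T^2+pT+s$ and $T^2+(p+1)T+s$ are irreducible over $\bbF_q$. Let $\zeta\in\bbF_{q^2}$ be a root of the first, and choose $\kappa\ne1$ with $N(\kappa)=1$. Put
$$
L_1=\{(0,b,0)\},\quad L_2=\{(a,a\zeta+c,c)\},\quad L_3=\{(a,\kappa(a\zeta+c),c)\}.
$$
These planes intersect pairwise in $0$. On $L_1$ the form is $N(b)$, and on $L_2$ and $L_3$ it is $sa^2+(p+1)ac+c^2$. So they are as required.

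Since $L_3$ is the graph of an isomorphism $L_1\to L_2$, we may identify $V$ with $Y\times Y$, where $Y=L_1$, so that $L_1,L_2,L_3$ become $Y\times0$, $0\times Y$ and the diagonal. Each $e\in V$ defines a pair $(u,v)$ of $\bbF_2$-linear functionals on $Y$ by $\tr\langle e,(x,y)\rangle=u(x)+v(y)$. In this way $\cC$ becomes a list as in Definition~\ref{d.GC}, and \eqref{e.gauss} gives the values of $\widehat\cC$. In particular $D(z)\ge3q$ for all $z$, and $P(x,y)\le6q$ for $(x,y)\ne(0,0)$. For such $(x,y)$, formula \eqref{e.fourier} yields
$$
4R(x,y)\le3(q^3-q^2+q)-9q+6q=4r_q,
$$
while $R(0,0)=0$.

It remains to count the independent pairs. A pair is dependent if $u=0$, $v=0$ or $u=v$, that is, if it annihilates $L_1$, $L_2$ or $L_3$. The number of members of $\cC$ annihilating $L_i$ is
$$
\frac1{q^2}\sum_{w\in L_i}\widehat\cC(w)=\frac{q^3-q^2+q+(q^2-1)q}{q^2}=2q-1.
$$
Only the zero pair annihilates two of the planes. So there are $6q-5$ dependent pairs and $q^3-q^2-5q+5=(q-1)(q^2-5)$ independent ones.
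\end{proof}

\begin{corollary}
Let $f(r)$ be the least integer such that every group of unitary matrices with $\rk(AB-BA)\le r$ is contained in some $\cG_1\oplus\cG_2$ with $\cG_2$ abelian and $\cG_1$ acting in dimension at most $f(r)$. Then, for every $r$,
$$
\tfrac83r-220\,r^{1/3}\le f(r)\le\tfrac83r-\tfrac1{120}\,r^{1/3}.
$$
The same holds for completely reducible groups over any field of characteristic other than two.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{t.main}. The lower bound is negative for $r<r_4=36$, so let $r\ge36$, and let $q_0$ be the largest power of two with $r_{q_0}\le r$. Since $r_{2q}<10r_q$ for $q\ge4$, the greedy algorithm gives $r=\sum k_qr_q+r'$, where $q$ runs over $4,8,\dots,q_0$, $0\le k_q\le9$ and $0\le r'<36$.

Let $\cG$ be the direct sum of $k_q$ copies of $\cG_q$ for each $q$. It is a finite $2$-group of signed permutation matrices. Hence it is unitary over $\mathbb C$, and completely reducible in every characteristic other than two. Its commutators satisfy $\rk(AB-BA)\le r$, and
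$$
\nu(\cG)\ge\tfrac83r-96-90\sum_q(q-1)\ge\tfrac83r-96-90(2q_0-5)\ge\tfrac83r-180q_0.
$$
Finally, $r\ge r_{q_0}\ge\frac9{16}q_0^3$, so $180q_0\le220r^{1/3}$.
\end{proof}

\end{document}
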